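# The highest Ehrhart coefficients of a rational polytope, by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok expressed the highest coefficients of the Ehrhart quasi-polynomial of a rational polytope through volumes of its lattice sections, and showed that for a simplex any fixed number of them can be computed in polynomial time. We give short elementary proofs of both results. The error in Barvinok's formula is an average of iterated differences of the indicator of the polytope, and these vanish away from the low-dimensional faces. The algorithm is a direct reduction to counting integer points in fixed dimension.

## 1. Introduction and main results

Let $P\subset\mathbb R^d$ be a polytope with rational vertices, and let $E(P)=|P\cap\mathbb Z^d|$. Choose $t\in\mathbb N=\{1,2,\dots\}$ so that the vertices of $tP$ lie in $\mathbb Z^d$. Ehrhart's theorem, which we recover in Section 2, says that
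$$E(nP)=\sum_{i=0}^d e_i(P;n)\,n^i\qquad\text{for all } n\in\mathbb N,$$
where the coefficients $e_i(P;n)$ are rational and depend only on $n \bmod t$.

Barvinok [Ba06] proved a formula for the top coefficients, Theorem 1.3 below, and deduced from it the following algorithmic result.

- For each fixed $k\ge0$ there is a polynomial time algorithm whose input is an integer $d\ge k$, a rational simplex $\Delta\subset\mathbb R^d$ and $n\in\mathbb N$, and whose output is $e_{d-k}(\Delta;n)$.

His proof of the formula uses theta functions, Stokes' formula for exponential integrals, and a perturbation that moves lattice points off the boundary. Baldoni, Berline and Vergne [BBV08] gave a second proof, based on local Euler–Maclaurin expansions. With De Loera and Köppe they gave a third [B+16], [B+19], which decomposes the polytope into cones and combines a Poisson formula for meromorphic generating functions with a one-sided continuity argument. For simple polytopes there is a more elementary approach through the cones at the vertices [BBV09], [B+12]. It gives the algorithm, but its approximating quasi-polynomial is not the one in Theorem 1.3, see [B+19].

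We prove both results without Fourier analysis, generating functions or perturbations. The proof of Theorem 1.3 is self-contained. The algorithm, presented in Section 5, relies only on Hermite normal forms and on counting integer points in fixed dimension.

### (1.1) Notation

The indicator function of a set $X$ is denoted by $[X]$. For a face $F$ of $P$, we write $\operatorname{lin}F$ for the linear span of $F-F$. The polytope $P$ counts as one of its own faces. A *lattice subspace* is a subspace of $\mathbb R^d$ spanned by integer vectors. Orthogonal complements and intersections of lattice subspaces are again lattice subspaces.

### (1.2) Sums of volumes of sections

Let $L$ be a lattice subspace and let $\Lambda$ be the orthogonal projection of $\mathbb Z^d$ onto $L$. Normalize the volume on $L^\perp$ and its translates so that the lattice $\mathbb Z^d\cap L^\perp$ has determinant $1$. If $L^\perp=\{0\}$, this volume is the counting measure. Following [Ba06], put
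$$E_L(P)=\sum_{m\in\Lambda}\operatorname{vol}\bigl(P\cap(m+L^\perp)\bigr).$$

**(1.3) Theorem** ([Ba06, Theorem 1.3]). *Let $P\subset\mathbb R^d$ be a $d$-dimensional rational polytope, let $tP$ have integer vertices, and let $0\le k\le d$. Suppose that $\mathcal L$ is a finite family of lattice subspaces, closed under intersection, with $(\operatorname{lin}F)^\perp\in\mathcal L$ for every $(d-k)$-dimensional face $F$ of $P$. Suppose that integers $\mu(L)$ satisfy*
$$\Bigl[\,\bigcup_{L\in\mathcal L}L\Bigr]=\sum_{L\in\mathcal L}\mu(L)[L],$$
*and put $\nu(nP)=\sum_{L\in\mathcal L}\mu(L)E_L(nP)$. Then*
$$\nu(nP)=\sum_{i=0}^d\nu_i(P;n)\,n^i\qquad\text{for all } n\in\mathbb N,\tag{1.3.1}$$
*where the $\nu_i(P;n)$ are rational and depend only on $n\bmod t$. Moreover,*
$$\nu_{d-i}(P;n)=e_{d-i}(P;n)\qquad\text{for all } n\in\mathbb N\text{ and } i=0,\dots,k.\tag{1.3.2}$$

Sections 2 and 3 contain the preparations, and Section 4 the proof.

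### (1.4) The idea of the proof

The number $E_L(P)$ is the average number of lattice points in translates of $P$ along $L^\perp$. If $A_L$ denotes this averaging, then passing from $E$ to $E-\nu$ amounts to applying the operator $\prod_{L\in\mathcal L}(I-A_L)$. Each factor is an average of differences in directions from $L^\perp$.

Away from its faces of dimension less than $d-k$, the polytope $nP$ is locally invariant under one of the subspaces $L^\perp$. There, the corresponding difference annihilates $[nP]$. So only $O(n^{d-k-1})$ lattice points contribute to $E(nP)-\nu(nP)$.

To our knowledge, this use of differences is new.

## 2. Lattice points in translates of a polytope

For a polytope $P$ and $x\in\mathbb R^d$, let
$$N_P(x)=|P\cap(x+\mathbb Z^d)|=\sum_{z\in\mathbb Z^d}[P](x+z).$$
Thus $E(P)=N_P(0)$. We write $\sigma(\alpha)$ for the sum of the coordinates of a vector $\alpha$, and we regard $\binom{p+s}{s}=(p+1)\cdots(p+s)/s!$ as a polynomial in $p$.

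The next lemma is the classical fundamental parallelepiped argument (cf. [St97, Section 4.6]), with a shift by $x$.

**(2.1) Lemma.** *Let $\Delta\subset\mathbb R^d$ be a simplex with vertices $u_0,\dots,u_s$, where $tu_i\in\mathbb Z^d$. Let $M$ be the $(d+1)\times(s+1)$ integer matrix with columns $(tu_i,1)$. For $x\in\mathbb R^d$ and $n\in\mathbb N$, put*
$$B(x,n)=\bigl\{\alpha\in[0,1)^{s+1}:\ M\alpha\in(x,n/t)+\mathbb Z^{d+1}\bigr\}.$$
*This set is finite, depends on $n$ only through $n \bmod t$, and*
$$N_{n\Delta}(x)=\sum_{\alpha\in B(x,n)}\binom{n/t-\sigma(\alpha)+s}{s}.$$

*Proof.* Finiteness holds because $M$ is injective, and periodicity is clear.

Each point of $n\Delta$ has a unique expression $\sum_i\lambda_i\,tu_i$ with $\lambda_i\ge0$ and $\sigma(\lambda)=n/t$. Write $\lambda=\alpha+m$, where $\alpha\in[0,1)^{s+1}$ and $m\in\mathbb Z_{\ge0}^{s+1}$. The points of $n\Delta\cap(x+\mathbb Z^d)$ then correspond to the pairs $(\alpha,m)$ with $\alpha\in B(x,n)$ and $\sigma(m)=p$, where $p=n/t-\sigma(\alpha)$.

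Here $p$ is an integer greater than $-(s+1)$. The number of choices for $m$ is $\binom{p+s}{s}$, including when $-s\le p<0$, in which case both numbers are $0$. ∎

**(2.2) Corollary.** *Suppose that $tP$ has integer vertices, and let $x\in\mathbb R^d$. On each residue class modulo $t$, the function $n\mapsto N_{nP}(x)$ is a polynomial of degree at most $d$.*

*Proof.* Triangulate $P$ without new vertices. By inclusion–exclusion, $[P]$ is an integer combination of indicators of simplices to which Lemma 2.1 applies. ∎

## 3. Averaging operators

We work with bounded $\mathbb Z^d$-periodic Borel functions on $\mathbb R^d$, such as $N_P$. All identities hold at every point, not merely almost everywhere.

For a lattice subspace $L$, choose a half-open fundamental parallelepiped $\Pi_L\subset L^\perp$ of the lattice $\mathbb Z^d\cap L^\perp$, with $0\in\Pi_L$. Its volume is $1$. Define
$$(A_Lf)(x)=\int_{\Pi_L}f(x+v)\,dv.$$
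The operators $A_L$ preserve our class of functions, and they commute by Fubini's theorem. Since any translate of $\Pi_L$ within $L^\perp$ is also a fundamental domain, $A_Lf$ is invariant under translations by $L^\perp$. If $f$ already has this invariance, then $A_Lf=f$.

**(3.1) Lemma.** *We have $E_L(P)=(A_LN_P)(0)$.*

*Proof.* The sets $z+\Pi_L$, for $z\in\mathbb Z^d$, partition $\mathbb Z^d+L^\perp=\bigcup_{m\in\Lambda}(m+L^\perp)$. Hence
$$E_L(P)=\sum_{z\in\mathbb Z^d}\int_{\Pi_L}[P](z+v)\,dv=\int_{\Pi_L}N_P(v)\,dv.\qquad∎$$

**(3.2) Lemma.** *Let $\mathcal L=\{L_1,\dots,L_q\}$ and $\mu$ be as in Theorem 1.3, and let $I$ be the identity operator. Then*
$$I-\sum_{L\in\mathcal L}\mu(L)A_L=\prod_{j=1}^q(I-A_{L_j}).$$

*Proof.* We first show that $A_LA_{L'}=A_{L\cap L'}$. The function $A_LA_{L'}f=A_{L'}A_Lf$ is invariant under $L^\perp+L'^\perp=(L\cap L')^\perp$, so it is fixed by $A_{L\cap L'}$. In turn, $A_{L\cap L'}f$ is fixed by both $A_L$ and $A_{L'}$. Therefore
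$$A_LA_{L'}f=A_{L\cap L'}A_LA_{L'}f=A_LA_{L'}A_{L\cap L'}f=A_{L\cap L'}f.$$

Thus the operators $A_L$ multiply by the same rule as the indicators $[L]$. Expanding the two products, we get
$$\prod_j(I-A_{L_j})=I-\sum_{L\in\mathcal L}c(L)A_L\qquad\text{and}\qquad\prod_j\bigl(1-[L_j]\bigr)=1-\sum_{L\in\mathcal L}c(L)[L]$$
with the same integers $c(L)$. The second product equals $1-[\bigcup_jL_j]$, so $\sum_L\bigl(c(L)-\mu(L)\bigr)[L]=0$.

Indicators of distinct subspaces are linearly independent. Indeed, in a non-trivial relation one could take a maximal subspace with a non-zero coefficient and evaluate at a point of it lying in none of the other such subspaces. Hence $c=\mu$. ∎

*Remark.* The operator $A_L$ retains the Fourier modes with frequencies in $L$. So Lemma 3.2 is the spatial form of the inclusion–exclusion over frequencies in [Ba06] and [B+16]. The latter paper also treats lattice sums as periodic functions of a translation. Products of complementary averaging operators are familiar from the Hoeffding decomposition in probability.

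## 4. Proof of Theorem 1.3

We need one geometric fact, which describes a large dilate of $P$ inside a ball of fixed radius.

**(4.1) Lemma.** *Let $P\subset\mathbb R^d$ be a polytope and let $r>0$. There is a constant $c$ with the following property. For all sufficiently large $n$ and every $y\in nP$, there are a face $G$ of $P$ and a polyhedron $K$ such that*

(a) *the distance from $y$ to $nG$ is at most $c$;*

(b) *$K$ is invariant under translations by $\operatorname{lin}G$, and $[K]=[nP]$ on the closed ball of radius $r$ about $y$.*

*Proof.* Describe $P$ by finitely many inequalities $\langle a_j,x\rangle\le b_j$ with $\|a_j\|=1$. Choose $\gamma>0$ so that, at every vertex $u$, every slack $b_j-\langle a_j,u\rangle$ is either $0$ or at least $\gamma$. Let $p$ be the number of vertices, and suppose that $n\ge pr/\gamma$.

Write $y=\sum_u\lambda_uu$, where $u$ ranges over the vertices, $\lambda_u\ge0$ and $\sum_u\lambda_u=n$. Call $u$ *heavy* if $\lambda_u\ge r/\gamma$. At least one vertex is heavy. Let $G$ be the smallest face containing all heavy vertices.

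Transferring the weights of the other vertices to one heavy vertex moves $y$ into $nG$, by a distance of at most $c=(pr/\gamma)\operatorname{diam}P$. This proves (a).

Define $K$ by those inequalities $\langle a_j,x\rangle\le nb_j$ for which $\langle a_j,\cdot\rangle=b_j$ on $G$; if there are none, $K=\mathbb R^d$. These $a_j$ are orthogonal to $\operatorname{lin}G$, so $K$ is invariant under $\operatorname{lin}G$. For any other $j$, the minimality of $G$ implies that the slack is positive at some heavy vertex. Hence
$$nb_j-\langle a_j,y\rangle=\sum_u\lambda_u\bigl(b_j-\langle a_j,u\rangle\bigr)\ge r,$$
and the $j$th inequality of $nP$ holds throughout the ball. This proves (b). ∎

### (4.2) Proof of Theorem 1.3

By Corollary 2.2, the $(d+1)$st difference with step $t$ of $n\mapsto N_{nP}(x)$ vanishes for every $x$. By Lemma 3.1, the same holds for $n\mapsto E_L(nP)$. Thus $E_L(nP)$ is a polynomial of degree at most $d$ on each residue class modulo $t$. Its values are finite sums of normalized volumes of rational polytopes, so its coefficients are rational. This proves (1.3.1).

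The difference $E(nP)-\nu(nP)$ is now a polynomial on each residue class. Therefore (1.3.2) will follow from the estimate
$$E(nP)-\nu(nP)=O(n^{d-k-1})\qquad\text{as } n\to\infty.\tag{4.2.1}$$

Let $\mathcal L=\{L_1,\dots,L_q\}$, and put $(D_vf)(x)=f(x)-f(x+v)$. The operators $D_v$ commute, and $(I-A_L)f=\int_{\Pi_L}D_vf\,dv$. Lemmas 3.1 and 3.2 give
$$E(nP)-\nu(nP)=\int_{\Pi_{L_1}\times\dots\times\Pi_{L_q}}\ \sum_{z\in\mathbb Z^d}\bigl(D_{v_1}\cdots D_{v_q}[nP]\bigr)(z)\ dv_1\cdots dv_q.\tag{4.2.2}$$
Fix $v_1,\dots,v_q$ in the domain of integration and let $g=D_{v_1}\cdots D_{v_q}[nP]$. We have $|g|\le2^q$, and the domain has volume $1$. So it suffices to show that $g$ is non-zero at only $O(n^{d-k-1})$ integer points, uniformly in the $v_j$.

Choose $r$ larger than the diameter of $\Pi_{L_1}+\dots+\Pi_{L_q}$, let $n$ be large enough for Lemma 4.1, and suppose that $g(z)\ne0$. The value $g(z)$ is a signed sum of the values of $[nP]$ at the points
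$$z+\sum_{j\in J}v_j,\qquad J\subset\{1,\dots,q\}.$$
One of these points, say $y$, must lie in $nP$, and all of them lie within distance $r$ of $y$. With $G$ and $K$ as in Lemma 4.1, we obtain
$$g(z)=\bigl(D_{v_1}\cdots D_{v_q}[K]\bigr)(z).$$

Suppose that $\dim G\ge d-k$. Then $G$ contains a $(d-k)$-dimensional face $F$ of $P$, and $(\operatorname{lin}F)^\perp=L_j$ for some $j$. Since $v_j\in\operatorname{lin}F\subset\operatorname{lin}G$, we have $D_{v_j}[K]=0$. This forces $g(z)=0$, a contradiction.

Hence $z$ lies within distance $r+c$ of $nG$ for some face $G$ with $\dim G\le d-k-1$. (If $k=d$, no such $z$ exists.) There are finitely many faces, and each $nG$ can be covered by $O(n^{\dim G})$ unit balls. So there are $O(n^{d-k-1})$ such integer points $z$, which proves (4.2.1). ∎

## 5. Computing $e_{d-k}(\Delta;n)$

The algorithm starts from Lemma 2.1. It needs neither Theorem 1.3 nor the auxiliary algorithm for $E_L(\Delta)$ from [Ba06]. We use two standard results.

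(i) For each fixed $p$, the integer points of a bounded polyhedron in $\mathbb R^p$, given by rational linear inequalities, can be counted in polynomial time [Ba94].

(ii) Given an integer matrix $M$ with linearly independent columns, one can find in polynomial time a unimodular matrix $U$ such that $UM=\binom{H}{0}$ with $H$ square and invertible. Likewise, one can find in polynomial time a basis of the lattice generated by given rational vectors [Sc86, Chapter 5].

Fix $k$. Let $\Delta\subset\mathbb R^d$ have vertices $u_0,\dots,u_s$, where $s\le d$. Let $t$ be the product of the denominators of their coordinates, and let $M$ and $B=B(0,n)$ be as in Lemma 2.1.

### (5.1) Reduction to monomials

Let $\phi(\xi)$ be the coefficient of $\eta^{d-k}$ in the polynomial
$$\frac1{s!}\prod_{i=1}^s\Bigl(\frac\eta t-\xi+i\Bigr).$$
The product has total degree $s\le d$, so $\deg\phi\le k$. We compute $\phi$ by multiplying out. Since $B$ depends only on $n\bmod t$, Lemma 2.1 gives
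$$e_{d-k}(\Delta;n)=\sum_{\alpha\in B}\phi(\alpha_0+\dots+\alpha_s).$$
Expanding the powers of $\alpha_0+\dots+\alpha_s$, we are left with at most $(d+2)^k$ sums of the form
$$\sum_{\alpha\in B}\alpha_{i_1}\cdots\alpha_{i_j},\qquad 0\le j\le k,\tag{5.1.1}$$
where indices may repeat.

### (5.2) Reduction to at most $k$ coordinates

Compute $U$ and $H$ as in (ii). Write $U(0,n/t)=(b',b'')$, where $b'$ consists of the first $s+1$ coordinates. If $b''$ is not an integer vector, then $B$ is empty and the answer is $0$. Otherwise,
$$B=(w+\Gamma)\cap[0,1)^{s+1},\qquad\text{where}\quad w=H^{-1}b'\quad\text{and}\quad\Gamma=H^{-1}\mathbb Z^{s+1}\supset\mathbb Z^{s+1}.$$
In particular, for $j=0$ the sum (5.1.1) equals $|B|=1/\det\Gamma$.

For $j\ge1$, let $J=\{i_1,\dots,i_j\}$, let $\pi:\mathbb R^{s+1}\to\mathbb R^J$ be the coordinate projection, and put
$$B_J=(\pi w+\pi\Gamma)\cap[0,1)^J.$$
Modulo integer vectors, $B$ and $B_J$ are cosets of the finite groups $\Gamma/\mathbb Z^{s+1}$ and $\pi\Gamma/\mathbb Z^J$. These groups have orders $1/\det\Gamma$ and $1/\det\pi\Gamma$, and $\pi$ induces a homomorphism of the first onto the second. So all fibers of $\pi:B\to B_J$ have the same size, and
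$$\sum_{\alpha\in B}\alpha_{i_1}\cdots\alpha_{i_j}=\frac{\det\pi\Gamma}{\det\Gamma}\sum_{\beta\in B_J}\beta_{i_1}\cdots\beta_{i_j}.$$
By (ii), we can compute a matrix $C$ whose columns form a basis of $\pi\Gamma$, and hence $\det\pi\Gamma=|\det C|$.

### (5.3) Reduction to counting

Let $T$ be the product of the denominators of the entries of $w$ and $H^{-1}$. Then $T\beta$ is a non-negative integer vector for every $\beta\in B_J$. Consequently,
$$T^j\sum_{\beta\in B_J}\beta_{i_1}\cdots\beta_{i_j}$$
is the number of points $(y,z)\in\mathbb Z^J\times\mathbb Z^j$ for which $\beta=\pi w+Cy$ satisfies
$$0\le T\beta_i\le T-1\quad(i\in J)\qquad\text{and}\qquad 1\le z_l\le T\beta_{i_l}\quad(l=1,\dots,j).$$
These inequalities have polynomial bit size and define a bounded polyhedron in a space of dimension at most $2k$. By (i), its integer points can be counted in polynomial time.

Thus $e_{d-k}(\Delta;n)$ is obtained from polynomial time linear algebra and at most $(d+2)^k$ counts in dimension at most $2k$. This proves the algorithmic result. ∎

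*Remark.* The key observation in (5.2) is due to Baldoni, Berline and Vergne [BBV09]: a monomial of degree at most $k$ involves at most $k$ coordinates, and the points of the parallelepiped project onto those coordinates with equal fibers. They apply it to the generating functions of the vertex cones and combine the results by Brion's theorem. Applying it to the single cone over $\Delta$ removes the need for generating functions. For lattice polytopes, the relation in (5.1) between Ehrhart coefficients and moments of heights also appears in [B+26]. Replacing a product of linear forms by extra coordinates, as in (5.3), is a standard device.

## 6. Extensions

The proof of (4.2.1) also gives the following two estimates, which correspond to extensions of Barvinok's theorem in [BBV08] and [B+19].

### (6.1) Real dilations and translations

The proof of the estimate used neither the integrality of $n$ nor the position of $nP$ relative to the lattice. Hence (4.2.1) holds for $nP+u$ with real $n\to\infty$, uniformly in $u\in\mathbb R^d$.

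### (6.2) Polynomial weights

Let $h$ be a polynomial of degree $m$. Weight the sum defining $E$, and the volumes defining $E_L$, by $h$. Then (4.2.2) holds with $h[nP]$ in place of $[nP]$.

Since $I-A_L$ is idempotent, we may list every $L\in\mathcal L$ exactly $m+1$ times. If $K$ is invariant under $L^\perp$, then any $m+1$ differences along $L^\perp$ annihilate $h[K]$. As before, only $O(n^{d-k-1})$ lattice points contribute, and each now contributes $O(n^m)$. The weighted error is therefore $O(n^{d+m-k-1})$.
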